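\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[A combinatorial proof of Tutte's recurrence]{A combinatorial proof of Tutte's recurrence for coloured triangulations, and its extension to the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the early 1980s Tutte proved that the numbers of properly $q$-coloured
rooted planar triangulations obey a short quadratic recurrence, equivalent to a
differential equation of order two. We give a combinatorial proof of this
recurrence, for all $q$. Triangulations with a distinguished subset of edges
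are encoded by trees with integer charges. One bijection, which raises the
charges along a branch, then yields two quadratic identities, and Tutte's
recurrence is a linear combination of them.

The bijection allows an arbitrary weight $\nu$ on monochromatic edges. We deduce
that the Potts generating function of triangulations satisfies an explicit
differential equation of order two for all $q$ and $\nu$, and we show that this
order is minimal for generic $q$ and $\nu$. Such equations had been obtained for
$\nu=0$, for $q=0$ and for $q=4$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Tutte's recurrence}
For $n\geq1$, let $q\,h_n$ be the sum of the chromatic polynomials $\chi_G(q)$
of the rooted planar triangulations $G$ with $n+2$ vertices, and let $h_0=q-1$.
At the end of a series of papers begun in 1973, Tutte \cite{Tu82,Tu95} proved
that, for $n\geq 1$,
\begin{equation}\label{eq:Tutte}
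(n+1)(n+2)\,h_n=(q-4)(3n-1)(3n-2)\,h_{n-1}
+2\!\!\sum_{i+j=n-1}\!\!(i+1)(i+2)(3j+1)\,h_ih_j .
\end{equation}
Equivalently, the series $H=\sum_{n\geq0}h_nt^{n+2}$ satisfies
\begin{equation}\label{eq:TutteODE}
(t+10H-6tH')H''+(4-q)(20H-18tH'+9t^2H'')=2(q-1)t.
\end{equation}
His proof starts from a functional equation with two catalytic variables and
goes through a theory of invariants at special values of $q$. It gives no
meaning to the terms of~\eqref{eq:Tutte}, and Bernardi and Bousquet-M\'elou
\cite{BBM17} describe the recurrence as ``entirely mysterious''; see also the
survey \cite{BM11}. Some specializations are understood bijectively, such as
the derivative at $q=1$, which counts bipolar orientations \cite{BFL,KMSW}. We
know of no earlier combinatorial proof for general $q$, or for $q=4$.

Bernardi and Bousquet-M\'elou \cite{BBM11,BBM17} extended Tutte's method to the
\emph{Potts model}, in which all colourings are counted, with a weight $\nu$ per
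monochromatic edge. Let $M\equiv M(t,q,\nu)$ be the corresponding extension of
$H$, defined in Section~\ref{sec:maps}. They characterized $M$ by a differential
system with several auxiliary series. From this system they extracted an
equation of order two in three special cases: $\nu=0$, $q=0$ and $q=4$. For
$q=3$ the series is algebraic, and its minimal polynomial was recently found by
Bousquet-M\'elou and Notarantonio \cite{BMN}.

In this article we prove~\eqref{eq:Tutte} combinatorially. The same proof
leads to the analogue of~\eqref{eq:TutteODE} for all $q$ and $\nu$.

\subsection{Two quadratic identities and one bijection}
Let $q\,y_n$ count the $q$-coloured rooted triangulations with $n+2$ vertices in
which the root edge is monochromatic and no other edge is. We show that, for
$n\geq1$,
\begin{align}
(n+2)\,y_n&=\sum_{i+j=n-1}(i+2)(j+2)\,h_ih_j+(4-q)(3n-2)\,h_{n-1},\label{eq:r1}\\
(3n-1)\,y_n+(n+1)\,h_n&=2\sum_{i+j=n-1}(i+2)(3j+1)\,h_ih_j.\label{eq:r2}
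\end{align}
Eliminating $y_n$ gives~\eqref{eq:Tutte}.

We work with Fortuin--Kasteleyn configurations, that is, maps in which some
edges are declared open and receive a weight $\beta=\nu-1$. In
Proposition~\ref{pro:trees} they are encoded by \emph{charged trees}, whose
nodes carry integers of either sign. Our main construction, \emph{raising}, adds
one to the charges on the branch between the root and a marked point. This
preserves the type of every node, except for one value of the charge in each
direction, and at these values the tree splits into two smaller trees. The
outcome is the bijection of Theorem~\ref{thm:main}. Applied to a marked vertex
it gives~\eqref{eq:r1}, and applied to a marked face of degree one it
gives~\eqref{eq:r2}. All the bijections are weight-preserving and free of
signs. Signs enter through the final substitution $\beta=-1$, which is Whitney's
inclusion--exclusion formula for the chromatic polynomial.

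If $\beta$ is kept as a variable, the same two identities lead to the system
\begin{equation}\label{eq:system}
\left\{
\begin{array}{rcl}
2KM''&=&(4\beta+q-2q\nu^2M')\,\Gamma+3qLL',\\[2pt]
E+10M+2q\nu L^2&=&2(3t+\nu K)M',\\[2pt]
(1+4q\nu^2L-2\nu\beta M')\,\Gamma&=&t+(\nu-4)E+(3t+\nu K)E',
\end{array}\right.
\end{equation}
where $E$ and $\Gamma$ are auxiliary series, $K=t+\beta E$ and $L=t+\nu E$. Here
and below, primes denote derivatives in $t$. As stated in
Theorem~\ref{thm:ode}, this system amounts to one equation of order two for
$M$. At $\nu=0$ its last two lines give $E$ and $\Gamma$ linearly in terms of
$H$, and the first line becomes~\eqref{eq:TutteODE}.

Several ingredients come from earlier work. Our encoding combines Tutte's root
edge decomposition with the nested decomposition of Borot, Bouttier and Guitter
\cite{BBG}, and is close to Budd's peeling of loop-decorated maps \cite{Budd}.
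Trees with charges of both signs also encode the ice model \cite{ADS}. The
closest precedent for raising is Contat's last car decomposition \cite{Contat},
which shifts labels along a branch of a peeling tree and yields quadratic
recurrences for uncoloured maps; see \cite{Louf} for other bijective proofs of
such recurrences. Finally, in Proposition~\ref{pro:regraft} two subtrees of a
derivation tree are detached and then joined by a link of another type. Duchi
and Schaeffer \cite{DS} used this technique for catalytic equations of order
one.

Section~\ref{sec:trees} introduces configurations (Section~\ref{sec:maps}),
encodes them by trees (Section~\ref{sec:encoding}) and relates several marked
families by local operations (Section~\ref{sec:local}). Section~\ref{sec:raising}
constructs the main bijection and gives its two applications.
Section~\ref{sec:appli} derives Tutte's recurrence and System~\eqref{eq:system},
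and Section~\ref{sec:conclusion} concludes.

\section{Configurations and charged trees}\label{sec:trees}
\subsection{Maps and their Potts weights}\label{sec:maps}
Maps are connected and planar, and may have loops and multiple edges. A map is
\emph{rooted} at a corner, or equivalently at a half-edge. The face of this
corner is the \emph{root face}, the other faces are \emph{inner}, and the first
edge after this corner along the root face is the \emph{root edge}. Faces of
degree $1$, $2$ and $3$ are \emph{monogons}, \emph{digons} and \emph{triangles}.
In a \emph{triangulation} all faces are triangles, and in a
\emph{near-triangulation} all inner faces are.

A \emph{configuration} is a map with a set $X$ of \emph{open} edges. Its
\emph{clusters} are the components of the spanning subgraph with edge set $X$,
and $c(X)$ is their number. Let $\beta=\nu-1$. Given a map $G$ and a set $F$ of
edges, called \emph{frozen}, put
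\[
P(G,F)=\sum_{X\supseteq F}\beta^{|X\setminus F|}q^{c(X)-1}.
\]
If $q$ is a positive integer, then $qP(G,F)$ counts the $q$-colourings of $G$ in
which the frozen edges are monochromatic, with a weight $\nu$ for each other
monochromatic edge. This is the expansion of Fortuin and Kasteleyn \cite{FK}:
write $\nu=1+\beta$ on each such edge and expand.

We use three series. Each is the sum of $t^{v(G)}P(G,F)$ over a family of rooted
maps, where $v(G)$ is the number of vertices.
\begin{itemize}
\item For $M$, take the near-triangulations whose root face is a monogon, and
freeze the root loop.
\item For $Y$, take the triangulations, and freeze the root edge.
\item For $E$, take the maps whose root face is a monogon and whose inner faces
are one monogon and at least one triangle. Freeze the loops of the two monogons.
\end{itemize}
Deleting the root loop shows that $M$ is also the series of near-triangulations
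with a root face of degree $2$ and no frozen edge, denoted $T_2$ in \cite{BMN}.
Such a map is a single edge, or a rooted triangulation whose root edge has been
doubled. Doubling an edge does not change the chromatic polynomial, so
\begin{equation}\label{eq:nu0}
M|_{\nu=0}=\sum_{n\geq0}h_nt^{n+2},\qquad
Y|_{\nu=0}=\sum_{n\geq1}y_nt^{n+2}.
\end{equation}

\subsection{Discs, fillings and their trees}\label{sec:encoding}
We decompose two kinds of rooted configurations. In both, the inner faces have
degree at most $3$.

A \emph{disc of perimeter $k\geq0$} has a root face of degree $k$, all of whose
edges are open. For $k=0$ it is a single vertex. It has a weight $t$ per vertex,
$\beta$ per open edge, and $q$ per cluster other than that of the root.

A \emph{filling of length $d\geq0$} has a root face bounded by a simple cycle of
length $d+1$, and no open edge has an endpoint on this cycle. We also admit the
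\emph{flat} filling, of length $1$, which is a single non-open edge with two
endpoints. A filling has a weight $\beta$ per open edge, and weights $t$ and $q$
per vertex and per cluster not on its boundary.

\emph{Charged trees} are defined recursively as follows. The charge of a tree is
that of its root, and its weight is the product of the weights of its nodes and
leaves.
\begin{itemize}
\item There are three leaves: the \emph{vertex leaf} $\bullet$, of charge $-1$
and weight $t$; the \emph{monogon leaf} $\circ$, of charge $0$ and weight $1$;
and the \emph{side leaf} $\diamond$, of charge $1$ and weight $1$.
\item A \emph{digon node} has one child, of non-negative charge. It has the same
charge as its child, and weight $1$.
\item A \emph{binary node} has two children, whose charges sum to some $\sigma$.
If exactly one of the two charges is negative, the node is \emph{mixed} and its
children are unordered. Otherwise they are ordered.
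\begin{itemize}
\item If $\sigma\geq0$, it is a \emph{triangle node}. Its charge is $\sigma$,
and its weight is $q$ if it is mixed and $1$ otherwise.
\item If $\sigma<0$, it is an \emph{edge node}. Its charge is $\sigma-1$ and its
weight is $\beta$. An edge node may not have a side leaf as a child.
\end{itemize}
\end{itemize}
Note that no binary node has charge $-1$. A binary node has charge $-2$ exactly
when $\sigma=-1$, and charge $0$ exactly when $\sigma=0$. We call a face
\emph{open} if all its edges are open.

\begin{pro}\label{pro:trees}
There are weight-preserving bijections between discs of perimeter $k$ and trees
of charge $-k-1$, and between fillings of length $d$ and trees of charge $d$.
The vertices, inner monogons and inner digons of a disc correspond to the vertex
leaves, monogon leaves and digon nodes of its tree. Moreover:
\begin{itemize}
\item[(i)] an inner monogon is open if and only if its leaf is a child of an
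edge node;
\item[(ii)] an inner digon is open if and only if its node is a child of an edge
node and the parent of a side leaf.
\end{itemize}
\end{pro}

\begin{proof}
We use induction on the total number of open edges and inner faces. The
one-vertex disc is encoded by $\bullet$ and the flat filling by $\diamond$. In
the other cases let $e$ be the root edge.

For a disc of perimeter $k\geq1$ there are two cases.

(D1) \emph{The edge $e$ is a bridge.} Deleting it leaves an arbitrary ordered
pair of discs, rooted at the corners left by $e$, with perimeters
$k_1+k_2=k-2$. This is an edge node with two negative children and $\sigma=-k$.

(D2) \emph{The edge $e$ is not a bridge.} View the root cluster as a map. The
root face is one of its faces, and $e$ separates it from another face $f$ of the
cluster, of degree $d+1$ say. Cut along the contour of $f$, so that this contour
becomes a simple cycle, and regard the edges of this cycle as non-open. The
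content of $f$, rooted at $e$, is then a non-flat filling of length $d$. Indeed,
an open edge inside $f$ with an endpoint on the contour would belong to the root
cluster. Erasing the content of $f$ and the edge $e$ leaves a disc of perimeter
$m=k-1+d\geq d$.

Conversely, take a disc of perimeter $m$ and a non-flat filling of length
$d\leq m$. Draw an open edge from the root corner of the disc, enclosing the
first $d$ sides of its root face, and glue the filling into the new face. Thus
(D2) corresponds to a mixed edge node, with $\sigma=d-m-1=-k$.

For a non-flat filling of length $d$, let $f$ be the inner face incident to $e$.
There are four cases. Each new filling is rooted on a side of $f$, the first in
clockwise order after $e$ when there is a choice.

(F1) \emph{The face $f$ is a monogon.} The filling is a single loop, encoded by
$\circ$.

(F2) \emph{The face $f$ is a digon.} Deleting $e$ leaves an arbitrary filling of
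length $d$, possibly flat. This is a digon node.

(F3) \emph{The face $f$ is a triangle, and its corner opposite to $e$ is at a
boundary vertex $v$}, which may be an endpoint of $e$. Deleting $e$ and
splitting $v$ at this corner leaves an arbitrary ordered pair of fillings,
possibly flat, with lengths $d_1+d_2=d$. This is a triangle node with two
non-negative children.

(F4) \emph{The face $f$ is a triangle, and its corner opposite to $e$ is at a
vertex $v$ not on the boundary.} The cluster $C$ of $v$ does not meet the
boundary. Let $f_0$ be the face of $C$ that contains $f$, and hence the root
face, and let $\ell\geq0$ be its degree. The cluster $C$ together with the
contents of its other faces is a disc of perimeter $\ell$, which we root at the
corner of $f_0$ where $f$ touches $v$. Cut this disc out along the contour of
$f_0$, and remove $e$ and $f$. What remains is bounded by the $d$ other boundary
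edges, the two other sides of $f$ and the $\ell$ sides of $f_0$. It is a filling
of length $d+\ell+1$, and it is flat exactly when these two sides of $f$ are the
same edge.

Conversely, take a disc of perimeter $\ell$ and a filling of length at least
$\ell+1$. Glue the $\ell$ sides that follow the root side of the filling along
the contour of the disc, starting from its root corner. Then glue a triangle to
the two sides of the filling that flank these $\ell$ sides, and take its third
side as the root. Thus (F4) corresponds to a mixed triangle node, with
$\sigma=(d+\ell+1)-(\ell+1)=d$.

The weight is multiplicative in each case, up to a factor $\beta$ for $e$ in
(D1) and (D2), and a factor $q$ for $C$ in (F4). This proves the first
assertions.

For (i) and (ii), follow an open inner face $\varphi$ through the decomposition.
It must touch the boundary of a filling before it is removed. The first time it
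does, it touches the cluster along which we cut in (D2) or (F4). Being open, it
is then a whole face of that cluster. This is impossible in (F4), because $f_0$
contains the root face. So $\varphi$ is the entire filling detached in a step
(D2). Conversely, a face detached in this way is open. The fillings made of one
monogon and of one digon are encoded by $\circ$ and by a digon node above
$\diamond$, which gives (i) and (ii).
\end{proof}

For example, an open loop enclosing a pendant edge gives two discs of perimeter
$1$. If the pendant edge is open, the tree is
$\mathrm{edge}(\mathrm{edge}(\bullet,\bullet),\mathrm{triangle}(\diamond,\diamond))$,
of weight $\beta^2t^2$. Otherwise it is
$\mathrm{edge}(\bullet,\mathrm{triangle}(\bullet,\diamond))$, of weight
$\beta qt^2$.

\subsection{Marked discs}\label{sec:local}
A disc or a filling, or its tree, is \emph{plain} if all its inner faces are
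triangles. For $k\geq1$ we consider the following classes of discs of perimeter
$k$:
\begin{itemize}
\item $\cV_k$: plain discs with a marked vertex, which has weight $1$ instead of
$t$;
\item $\cA_k$: discs with one inner monogon, the other inner faces being
triangles;
\item $\cB_k$: discs with one inner digon, the other inner faces being
triangles;
\item $\cA_k^{\op}$ and $\cB_k^{\op}$: the subclasses in which this monogon or
digon is open.
\end{itemize}
Their total weights are written $V_k$, $A_k$, and so on. By Euler's relation
these are power series in $t$ with polynomial coefficients. We write $M_\nu$ for
$\partial M/\partial\nu$, and we set
\[
K=t+\beta E,\qquad L=t+\nu E,\qquad
D=3t\frac{\partial}{\partial t}+\nu\beta\frac{\partial}{\partial\nu}.
\]

\begin{lem}\label{lem:local}
We have
\begin{gather}
V_1=\beta M',\qquad V_2=2\beta t+\beta^2Y',\qquad
A_1=\beta L,\qquad A_1^{\op}=\beta K,\label{eq:dict1}\\
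B_1=\tfrac12\beta E,\qquad B_1^{\op}=\beta^2(M+\beta M_\nu),\qquad
A_2^{\op}=2B_1^{\op},\label{eq:dict2}\\
E=2(D-5+\nu)M,\qquad M_\nu=t^2+(D-7+2\nu)Y.\label{eq:linear}
\end{gather}
\end{lem}

\begin{proof}
We use two reversible operations. The first deletes the loop between a monogon
and a triangle, and produces a digon with one of its two corners marked. The
second collapses a digon into a marked edge, and is the inverse of doubling that
edge. It applies unless the map is a single edge. By the colouring
interpretation of $P(G,F)$, adding a non-frozen copy of a frozen edge multiplies
$P(G,F)$ by $\nu$. Likewise, if there are $m$ non-frozen edges, the sum over all
ways of doubling one of them is $(m+\nu\beta\,\partial_\nu)P(G,F)$.

Plain discs of perimeter $1$ have total weight $\beta M$. Those of perimeter $2$
have total weight $\beta t^2+\beta^2Y$, as we see by collapsing the root face.
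Differentiating in $t$ gives $V_1$ and $V_2$. A disc of $\cA_1$ is either a
single open loop, of weight $\beta t$, or is carried by a map counted by $E$. In
the second case the root loop contributes $\beta$. The other loop contributes
$\nu$ in $\cA_1$ and $\beta$ in $\cA_1^{\op}$. This proves~\eqref{eq:dict1}.

A map with $v$ vertices counted by $M$ has $3v-5$ edges besides its frozen loop.
Doubling an edge therefore gives $B_1=\beta(D-5+\nu)M$, and the first operation
gives $\beta E=2B_1$. Collapsing the digon of a disc of $\cB_1^{\op}$ gives a
plain disc with a marked open edge, so
$B_1^{\op}=\beta\cdot\beta\,\partial_\nu(\beta M)$. Next, $\cA_2^{\op}$ and
$\cB_1^{\op}$ are made of the same unrooted configurations, with one open
monogon and one open digon. These have no non-trivial automorphism, since the
corner of the monogon must be fixed. They have two rootings in the digon and one
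in the monogon. This proves~\eqref{eq:dict2} and the first identity
of~\eqref{eq:linear}.

Finally, $\partial_\nu P(G,F)=\sum_{e\notin F}P(G,F\cup\{e\})$. Hence $2M_\nu$
counts the maps of $M$ with a second frozen edge, one half of which is marked.
Reroot at this half-edge and delete the loop of the monogon. It follows that
$M_\nu$ counts the rooted maps with a frozen root edge that have one digon and
otherwise only triangles. The single edge contributes $t^2$. Each other such map
comes from a rooted triangulation with $v$ vertices, by doubling one of its
$3v-7$ non-root edges or by adding a copy of the root edge on one of its two
sides. These contribute $(D-7+2\nu)Y$.
\end{proof}

\section{The raising bijection}\label{sec:raising}
\subsection{Contexts, seeds and the main bijection}
A \emph{context} is a plain charged tree with one extra leaf, the \emph{hole}.
The hole has weight $1$ and an arbitrary integer charge, and it does not count
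as a side leaf. The \emph{spine} is the set of strict ancestors of the hole. It
may be empty, and all its nodes are binary. By Proposition~\ref{pro:trees}, the
contexts of charge $-k-1$ are identified with $\cV_k$ when the hole has charge
$-1$, and with $\cA_k$ when it has charge $0$.

A \emph{seed family} is a set $\cS$ whose elements have a weight and an integer
charge. An \emph{$\cS$-tree} is a context whose hole is filled with a seed of
the same charge. Let $\cS_k$ be the class of $\cS$-trees of charge $-k-1$, and
$\cS_1^+$ the subclass of $\cS_1$ with non-empty spine. For a weighted class
$\mathcal{C}$, we write $x\,\mathcal{C}$ for a copy of $\mathcal{C}$ with
weights multiplied by $x$. The sign $+$ denotes disjoint union and $\equiv$
denotes an explicit weight-preserving bijection.

\begin{thm}\label{thm:main}
Let $\cS$ and $\cT$ be seed families with no seed of charge $-1$. Let $\theta$
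be a weight-preserving bijection, increasing charges by one, from the seeds of
$\cS$ of charge other than $-2$ to the seeds of $\cT$ of charge other than $0$.
Let $\cT^0$ be the set of seeds of $\cT$ of charge $0$. Then for all $k\geq1$,
\[
\cS_{k+1}+\Big(\cT^0+q\,\cS_1+\frac q\beta\,\cS_1^+\Big)\times\cA_k
\;\equiv\;\cT_k+\cS_1\times\cV_k.
\]
\end{thm}

The root of a tree of $\cS_1^+$ is an edge node, so the factor $q/\beta$ only
changes the weight of this node from $\beta$ to $q$.

Let $\widehat\cT$ be the seed family made of $\cT$ and of one new seed of charge
$-1$ for each tree of $\cS_1$, with the weight of that tree. The right-hand side
of the theorem is then $\widehat\cT_k$. Propositions~\ref{pro:raise}
and~\ref{pro:regraft} below split this class into the two terms of the left-hand
side, which proves the theorem.

Call a context \emph{raisable} if its hole does not have charge $-1$ and no
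spine node has charge $-2$. Call it \emph{lowerable} if neither its hole nor any
spine node has charge $0$.

\begin{lem}\label{lem:shift}
Adding one to the charges of the hole and of all spine nodes is a
weight-preserving bijection from raisable to lowerable contexts.
\end{lem}

\begin{proof}
Consider a spine node of a raisable context. Its child towards the hole has a
charge $a\neq-1$, since this child is the hole or a binary node. The sum
$\sigma$ at the node is not $-1$, since the node does not have charge $-2$. So
$a+1<0$ if and only if $a<0$, and $\sigma+1<0$ if and only if $\sigma<0$. The
node therefore keeps its type, edge or triangle, and it is mixed after the
change exactly when it was before. Its weight is unchanged, its other child is
still allowed, and its charge goes up by one. No charge $0$ appears, since there
was no charge $-1$.

In a lowerable context we have $a\neq0$ and $\sigma\neq0$ at each spine node,
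and the same argument applies to subtracting one. The hole does not get charge
$-1$. No spine node gets charge $-2$, since none had charge $-1$.
\end{proof}

\begin{pro}\label{pro:raise}
There is a weight-preserving bijection $\rho$, increasing the charge by one,
from all $\cS$-trees to the $\widehat\cT$-trees whose context is lowerable.
\end{pro}

\begin{proof}
Take an $\cS$-tree. If its seed or some spine node has charge $-2$, cut off the
subtree at the one closest to the root; this subtree belongs to $\cS_1$.
Otherwise cut off the seed. In this way $\cS$-trees correspond bijectively to
pairs $(s,C)$. Here $s$ is a tree of $\cS_1$ or a seed of $\cS$ of charge other
than $-2$, and $C$ is a raisable context whose hole has the charge of $s$.

Replace $s$ by the associated new seed of charge $-1$ in the first case, and by
$\theta(s)$ in the second. This is a bijection onto the seeds of $\widehat\cT$
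of non-zero charge, and it increases charges by one. It remains to apply
Lemma~\ref{lem:shift} to $C$.
\end{proof}

\begin{pro}\label{pro:regraft}
The trees of $\widehat\cT_k$ whose context is not lowerable are in
weight-preserving bijection with
$\big(\cT^0+q\,\cS_1+\frac q\beta\,\cS_1^+\big)\times\cA_k$.
\end{pro}

\begin{proof}
Among the seed and the spine nodes, let $z$ be the one of charge $0$ that is
farthest from the root. Replacing the subtree at $z$ by $\circ$ gives an
arbitrary element of $\cA_k$, independently of this subtree. So it is enough to
describe the possible subtrees at $z$.

If $z$ is the seed, we get an arbitrary element of $\cT^0$. Otherwise $z$ is a
triangle node with $\sigma=0$. Its subtree containing the seed has a lowerable
context, so it has non-zero charge and equals $\rho(S)$ for a unique $\cS$-tree
$S$. Its other subtree $\tau$ is plain and has the opposite charge. Hence $z$ is
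mixed, and has weight $q$. The pair $(S,\tau)$ is subject only to the condition
that its two charges sum to $-1$.

If $\tau=\diamond$, then $S$ is an arbitrary tree of $\cS_1$. This gives the
term $q\,\cS_1$. If $\tau\neq\diamond$, join $S$ and $\tau$ by a mixed edge
node. This node has charge $-2$ and weight $\beta$, and we obtain a tree of
$\cS_1^+$. Each tree of $\cS_1^+$ is obtained exactly once. Indeed its root is
an edge node with $\sigma=-1$, which must be mixed because two negative charges
sum to at most $-2$.
\end{proof}

\subsection{Raising a vertex and raising an open monogon}

\begin{cor}\label{cor:vertex}
For all $k\geq1$,
\[
\cV_{k+1}+\Big(q\,\cV_1+\frac q\beta\,\cV_1\Big)\times\cA_k
\;\equiv\;\cV_1\times\cV_k+\cA_k^{\op}+\cA_k^{\op}+q\,\cB_k.
\]
\end{cor}

\begin{proof}
Let the seeds of $\cS$ be the binary nodes whose children are a marked vertex
leaf and a plain tree $\tau$, so that $\cS_k=\cV_k$ for $k\geq 1$. Let $b$ denote
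the charge of $\tau$. Let $\cT$ contain two copies of the edge node with
children $\tau$ and $\circ$, for each plain $\tau$ with $b<0$. Let it also
contain the digon node above $\tau$, with an extra weight $q$, for each plain
$\tau$ with $b\geq0$. By Proposition~\ref{pro:trees},
$\cT_k=\cA_k^{\op}+\cA_k^{\op}+q\,\cB_k$. The seeds are as follows:
\[
\begin{array}{c|lc|lc}
&\text{seed of }\cS&\text{charge}&\text{seed of }\cT&\text{charge}\\\hline
b\leq-1&\mathrm{edge}(\bullet,\tau),\ \mathrm{edge}(\tau,\bullet)&b-2
&\mathrm{edge}(\tau,\circ),\text{ twice}&b-1\\
b\geq1&\mathrm{triangle}(\bullet,\tau)&b-1&q\cdot\mathrm{digon}(\tau)&b\\
b=0&\mathrm{edge}(\bullet,\tau)&-2&q\cdot\mathrm{digon}(\tau)&0
\end{array}
\]
The first two rows define $\theta$. It preserves weights, because the triangle
node in the second row is mixed. The last row identifies $\cT^0$ with
$\frac q\beta(\cS_1\setminus\cS_1^+)$, so that
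$\cT^0+\frac q\beta\cS_1^+\equiv\frac q\beta\cV_1$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:monogon}
Let $\lambda\in\cA_1^{\op}$ be the disc made of a single open loop. For all
$k\geq1$,
\[
\cA_{k+1}^{\op}
+\Big(q\,\cA_1^{\op}+\frac q\beta\,(\cA_1^{\op}\setminus\{\lambda\})\Big)\times\cA_k
\;\equiv\;\cA_1^{\op}\times\cV_k+\cB_k^{\op}.
\]
\end{cor}

\begin{proof}
Let $\cS$ consist of the trees $\mathrm{edge}(\tau,\circ)$, with $\tau$ plain of
charge $b\leq-1$. These have charge $b-1$. Let $\cT$ consist of the trees
$\mathrm{edge}(\tau,\mathrm{digon}(\diamond))$, with $\tau$ plain of charge
$b\leq-2$. These have charge $b$. By Proposition~\ref{pro:trees},
$\cS_k=\cA_k^{\op}$ and $\cT_k=\cB_k^{\op}$. The only seed of $\cS$ of charge
$-2$ is $\mathrm{edge}(\bullet,\circ)$, which encodes $\lambda$, and $\cT^0$ is
empty. Apply Theorem~\ref{thm:main} with the map $\theta$ that replaces $\circ$
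by $\mathrm{digon}(\diamond)$.
\end{proof}

\section{Tutte's recurrence and its extension to the Potts model}\label{sec:appli}
\subsection{Two quadratic identities}

\begin{thm}\label{thm:quadratic}
The series $M$, $Y$ and $E$ satisfy
\begin{align}
\beta Y'+q\nu LM'&=\beta (M')^2+\Big(2\beta+\frac q2\Big)E,\label{eq:I}\\
M+\beta M_\nu+qL^2&=KM'.\label{eq:II}
\end{align}
\end{thm}

\begin{proof}
Take $k=1$ in both corollaries and use Lemma~\ref{lem:local}. Since
$q+q/\beta=q\nu/\beta$, Corollary~\ref{cor:vertex} gives
\[
2\beta t+\beta^2Y'+q\nu\beta LM'
=\beta^2(M')^2+2\beta(t+\beta E)+\tfrac12q\beta E,
\]
which is~\eqref{eq:I}. In Corollary~\ref{cor:monogon}, the class in parentheses
has total weight $q\beta K+q\beta E=q\beta L$. Hence
\[
2B_1^{\op}+q\beta^2L^2=\beta^2KM'+B_1^{\op},
\]
which is~\eqref{eq:II}.
\end{proof}

\subsection{Proper colourings}

\begin{cor}\label{cor:Tutte}
Identities~\eqref{eq:r1} and~\eqref{eq:r2}, and Tutte's
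recurrence~\eqref{eq:Tutte}, hold for all $n\geq1$.
\end{cor}

\begin{proof}
Set $\nu=0$, so that $\beta=-1$, $L=t$ and $K=t-E$. By~\eqref{eq:nu0}
and~\eqref{eq:linear},
\[
E=2\sum_{n\geq0}(3n+1)h_nt^{n+2},\qquad
M_\nu=t^2+\sum_{n\geq1}(3n-1)y_nt^{n+2}.
\]
Equation~\eqref{eq:I} becomes $Y'=(H')^2+(2-q/2)E$, and its coefficient of
$t^{n+1}$ is~\eqref{eq:r1}. Equation~\eqref{eq:II} becomes
$M_\nu+tH'-H=EH'+qt^2$, and its coefficient of $t^{n+2}$ is~\eqref{eq:r2}.

Now subtract $3n-1$ times~\eqref{eq:r1} from $n+2$ times~\eqref{eq:r2}. If
$i+j=n-1$, then $3n-1=(3i+1)+(3j+1)$. By symmetry in $i$ and $j$,
\[
(3n-1)\sum_{i+j=n-1}(i+2)(j+2)h_ih_j=2\sum_{i+j=n-1}(i+2)(j+2)(3j+1)h_ih_j.
\]
Since $(n+2)-(j+2)=i+1$, the result is~\eqref{eq:Tutte}.
\end{proof}

The first values are $h_1=(q-1)(q-2)$ and $h_2=(4q-9)h_1$, together with
$y_1=q(q-1)$ and $y_2=(2q+1)h_1$.

The factor $4-q$ can be read off the table in the proof of
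Corollary~\ref{cor:vertex}. In the first row the marked vertex becomes a monogon
in two ways, and a monogon can be inserted along an edge in two ways. This gives
$4$. In the second row the marked vertex is a cluster by itself, of weight $q$,
and it becomes a digon. The result has one open edge fewer than in the first
row, which gives $q/\beta=-q$.

\subsection{An equation of order two for the Potts model}

\begin{thm}\label{thm:ode}
Let $\Gamma=t+(D-4+2\nu)E$.
\begin{itemize}
\item[(i)] The triple $(M,E,\Gamma)$ is the unique solution of
System~\eqref{eq:system} such that $M$, $E$ and $\Gamma-t$ belong to
$t^2\,\mathbb{Q}[q,\nu][[t]]$.
\item[(ii)] The series $M''$ is algebraic of degree at most $2$ over
$\mathbb{Q}(q,\nu)(t,M,M')$. In particular $M$ satisfies a polynomial
differential equation in $t$ of order at most $2$. This remains true when $q$
and $\nu$ are given any complex values.
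\item[(iii)] When $q$ and $\nu$ are indeterminates, $M$ satisfies no non-trivial
polynomial differential equation in $t$ of order less than $2$ over
$\mathbb{Q}(q,\nu)$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (i)]
The operator $D$ is a derivation, with $Dt=3t$, $D\nu=D\beta=\nu\beta$ and
$(Df)'=(D+3)f'$. From~\eqref{eq:linear} and the definition of $\Gamma$ we get
\begin{gather*}
DM=(5-\nu)M+\tfrac12E,\qquad DM'=(2-\nu)M'+\tfrac12E',\qquad
DE=(4-2\nu)E+\Gamma-t,\\
DK=(4-\nu)K+\beta\Gamma,\qquad DL=(3-\nu)L+\nu\Gamma.
\end{gather*}
The first of these reads $2\nu\beta M_\nu=E-6tM'+2(5-\nu)M$. Substituting it in
$2\nu$ times~\eqref{eq:II} gives the second line of~\eqref{eq:system}.

Let $D_1=D-5+\nu$. The formulas above give
\begin{gather*}
D_1E=\Gamma-t-(1+\nu)E,\qquad D_1M=\tfrac12E,\qquad
D_1(\nu L^2)=2\nu^2L\Gamma,\\
D_1(tM')=\tfrac12tE',\qquad D_1(\nu KM')=\nu\beta\Gamma M'+\tfrac12\nu KE'.
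\end{gather*}
So applying $D_1$ to the second line of~\eqref{eq:system} gives the third.

Let $D_2=D-4+\nu$. Differentiating in $t$ the second identity
of~\eqref{eq:linear}, and then~\eqref{eq:II}, we find
\[
D_2(\beta Y')=\beta(D-4+2\nu)Y'=\beta M'_\nu-2\beta t
=KM''+\beta E'M'-2qLL'-2\beta t.
\]
Moreover, since $\nu E'=L'-1$,
\begin{gather*}
D_2(\nu LM')=\nu^2\Gamma M'+\tfrac12L(L'-1),\qquad
D_2\big(\beta (M')^2\big)=\beta M'E',\\
D_2(\beta E)=\beta(\Gamma-t),\qquad D_2E=\Gamma-L.
\end{gather*}
So applying $D_2$ to~\eqref{eq:I} gives
\[
KM''-\tfrac32qLL'+q\nu^2\Gamma M'=\big(2\beta+\tfrac q2\big)\Gamma,
\]
which is the first line of~\eqref{eq:system}.

For uniqueness, let $n\geq0$ and suppose that the three series are known up to
the term in $t^{n+1}$. The coefficient of $t^{n+1}$ in the first line determines
$2(n+1)(n+2)[t^{n+2}]M$. The coefficients of $t^{n+2}$ in the second and third
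lines then determine $[t^{n+2}]E$ and $[t^{n+2}]\Gamma$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put
\[
\Delta=1+4q\nu^2L-2\nu\beta M',\qquad J=3t+\nu K,\qquad
N=4\beta+q-2q\nu^2M'.
\]
The series $\Delta$ has constant term $1$. The derivative of the second line
of~\eqref{eq:system} is
\[
\Delta E'=2JM''+(2\nu-4)M'-4q\nu L.
\]
Use this and the third line to eliminate $E'$ and $\Gamma$ from the first line.
The result is
\begin{equation}\label{eq:order2}
\Delta^2(2KM''-3qL)=\Delta N\big(t+(\nu-4)E\big)
+(NJ+3q\nu L\Delta)\big(2JM''+(2\nu-4)M'-4q\nu L\big).
\end{equation}
This equation is linear in $M''$, with a coefficient of the form $2t+O(t^2)$.
Hence $M''$ is a rational function of $t$, $M'$ and $E$. The second line
of~\eqref{eq:system} is an equation of degree at most $2$ for $E$ over
$\mathbb{Q}(q,\nu)(t,M,M')$. It is non-trivial, because its derivative with
respect to $E$ is $\Delta$. None of this depends on the values of $q$ and $\nu$.
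\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that $R(t,M,M')=0$ for a non-zero polynomial $R$ with coefficients in
$\mathbb{Q}[q,\nu]$. Divide $R$ by the largest possible power of $\nu$ and set
$\nu=0$. This gives a non-trivial relation between $t$, $H$ and $H'$.
By~\eqref{eq:Tutte}, $H=(q-1)U$ with $U\in\mathbb{Q}[q][[t]]$. Write the
relation in terms of $U$, divide by the largest possible power of $q-1$, and set
$q=1$. We obtain a non-trivial relation between $t$, $u$ and $u'$, where
$u=U|_{q=1}$. So $u$ and all its derivatives generate a field of transcendence
degree at most $1$ over $\mathbb{C}(t)$.

Write $u=\sum_n u_nt^{n+2}$. By~\eqref{eq:Tutte} we have $u_0=1$ and
$(n+1)(n+2)u_n=-3(3n-1)(3n-2)u_{n-1}$. Therefore
\[
\tfrac12(tu'')'=\sum_{n\geq0}\frac{(3n)!}{n!^3}(-t)^n=g(-27t),
\qquad g(z)={}_2F_1\big(\tfrac13,\tfrac23;1;z\big).
\]
It follows that $z$, $g$ and $dg/dz$ satisfy a non-trivial polynomial relation.

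We now use two classical facts on the hypergeometric equation with parameters
$(a,b;c)$, see \cite{BH}. Its monodromy group is irreducible if none of $a$,
$b$, $c-a$, $c-b$ is an integer. If $c=1$, its monodromy at $0$ is a non-trivial
unipotent matrix. In our case the Zariski closure of the group thus contains two
one-parameter unipotent subgroups with different fixed lines, so it contains
$\mathrm{SL}_2(\mathbb{C})$. The analytic continuations of $g$ are therefore
Zariski dense in the space of solutions, and the relation holds for all
solutions. This is absurd, since a solution and its derivative take arbitrary
values at an ordinary point.
\end{proof}

The system gives, for instance,
\[
M=(q-1+\nu)\,t^2+\big((q-1)^2(1+\nu)^2+(q-1)(4\nu^3+3\nu^2+2\nu-1)+4\nu^4\big)\,t^3+O(t^4),
\]
in agreement with the direct enumeration of $T_1=\nu M$ in
\cite[Section~2.2]{BMN}. Since~\eqref{eq:system} is quadratic, it yields the
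first $n$ coefficients in $O(n^2)$ operations in $\mathbb{Q}[q,\nu]$, as Tutte's
recurrence does for $\nu=0$.

\section{Conclusions}\label{sec:conclusion}
The derivations of \cite{Tu82,BBM17} first treat values $q=2+2\cos(j\pi/m)$, for
which one catalytic variable can be eliminated, and then pass to general $q$.
Raising needs no such detour, because it preserves the type of each node and so
does not depend on the weights $q$ and $\beta$. It also shows why the chromatic
case is the simplest one. In Proposition~\ref{pro:regraft} a tree of $\cS_1^+$
arises twice, with factors $q$ and $q/\beta$, and these cancel when $\nu=0$.

Our bijections act on Fortuin--Kasteleyn configurations. We have not constructed
a bijection that acts directly on proper colourings. The case $q=4$ is the
natural place to look for one, since~\eqref{eq:r1} then has a single sum on its
right-hand side: it relates vertex-marked triangulations with one monochromatic
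edge to pairs of vertex-marked properly four-coloured triangulations.

\begin{thebibliography}{99}

\bibitem{ADS} M.~Albenque, E.~Duchi and J.~Schabanel, \emph{A tree bijection for
Eulerian orientations on quartic maps}, arXiv:2607.22208.

\bibitem{BBM11} O.~Bernardi and M.~Bousquet-M\'elou, \emph{Counting colored
planar maps: algebraicity results}, J. Combin. Theory Ser. B \textbf{101}
(2011), 315--377.

\bibitem{BBM17} O.~Bernardi and M.~Bousquet-M\'elou, \emph{Counting coloured
planar maps: differential equations}, Comm. Math. Phys. \textbf{354} (2017),
31--84; arXiv:1507.02391.

\bibitem{BFL} J.~Bettinelli, \'E.~Fusy and B.~Louf, \emph{Slit-slide-sew
bijections for oriented planar maps}, arXiv:2412.14120.

\bibitem{BH} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric
function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{BBG} G.~Borot, J.~Bouttier and E.~Guitter, \emph{Loop models on random
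maps via nested loops: the case of domain symmetry breaking and application to
the Potts model}, J. Phys. A \textbf{45} (2012), 494017.

\bibitem{BM11} M.~Bousquet-M\'elou, \emph{Counting planar maps, coloured or
uncoloured}, in Surveys in Combinatorics 2011, Cambridge University Press, 2011.

\bibitem{BMN} M.~Bousquet-M\'elou and H.~Notarantonio, \emph{The 3-state Potts
model on planar triangulations: explicit algebraic solution}, arXiv:2510.08414.

\bibitem{Budd} T.~Budd, \emph{The peeling process on random planar maps coupled
to an $O(n)$ loop model}, with an appendix by L.~Chen, arXiv:1809.02012.

\bibitem{Contat} A.~Contat, \emph{Last car decomposition of planar maps},
arXiv:2205.10285.

\bibitem{DS} E.~Duchi and G.~Schaeffer, \emph{From order one catalytic
decompositions to context-free specifications: the rewiring bijection},
arXiv:2412.20628.

\bibitem{FK} C.~M. Fortuin and P.~W. Kasteleyn, \emph{On the random-cluster
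model. I. Introduction and relation to other models}, Physica \textbf{57}
(1972), 536--564.

\bibitem{KMSW} R.~Kenyon, J.~Miller, S.~Sheffield and D.~B. Wilson,
\emph{Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$}, Ann. Probab.
\textbf{47} (2019), 1240--1269.

\bibitem{Louf} B.~Louf, \emph{A new family of bijections for planar maps}, J.
Combin. Theory Ser. A \textbf{168} (2019), 374--395.

\bibitem{Tu82} W.~T. Tutte, \emph{Chromatic solutions. II}, Canad. J. Math.
\textbf{34} (1982), 952--960.

\bibitem{Tu95} W.~T. Tutte, \emph{Chromatic sums revisited}, Aequationes Math.
\textbf{50} (1995), 95--134.

\end{thebibliography}
\end{document}
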